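\documentclass{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KHom}{\operatorname{Hom}_{\mathbf K}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
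\newcommand{\rad}{\operatorname{rad}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\dbcat}[1]{\mathbf{D}^{\mathrm{b}}(\mod #1)}
\newcommand{\dcat}[1]{\mathbf{D}(\Mod #1)}
\newcommand{\dsing}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\KInj}[1]{\mathbf{K}(\operatorname{Inj} #1)}
\newcommand{\Kac}[1]{\mathbf{K}_{\mathrm{ac}}(\operatorname{Inj} #1)}
\newcommand{\smcm}[1]{\underline{\operatorname{mCM}}(#1)}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\gam}{\varGamma}
\newcommand{\Rgam}{\mathrm{R}\varGamma}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}

\title[Gorenstein algebras over an arbitrary base]{Duality for Gorenstein algebras \\ over an arbitrary base}
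\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The duality theorems of Buchweitz, and of Gnedin, Iyengar and Krause, for singularity categories concern finite algebras that are projective, or of finite projective dimension, over a commutative noetherian ring. We remove this hypothesis and determine exactly which finite algebras satisfy local duality. Goto's vanishing theorem is extended to all finite algebras. For an isolated Gorenstein singularity over any local ring we obtain a Serre functor on the idempotent completion of the singularity category, and we show by example that the completion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Auslander~\cite{Auslander} discovered that the stable category of maximal Cohen--Macaulay modules over an isolated Gorenstein singularity has Serre duality. Buchweitz~\cite[Theorem~7.7.5]{Buchweitz} recast this as a theorem on the singularity category $\dsing(A)$ of an Iwanaga--Gorenstein ring $A$ that is finite, and of finite projective dimension, over a commutative local ring $R$. For $A$ projective over $R$, it is the central result of the article by Gnedin, Iyengar and Krause~\cite[Theorem~7.8]{GIK}: the Serre functor is $\Sigma^{\dim R-1}(\Hom_R(A,R)\lotimes_A-)$. Under the same projectivity hypothesis, Iyengar and Krause~\cite[Theorem~1.2]{IK} proved a duality theorem at each prime of $R$, with no restriction on the singular locus. Hanihara and Iyama~\cite{HI} lifted Auslander's duality to dg enhancements, for symmetric orders over Gorenstein rings.

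Projectivity over the base is a real restriction. It is not preserved by derived equivalences, and it fails for some gentle algebras; see \cite[Example~4.1]{GIK}. For this reason it is proposed at the end of \cite[\S6]{GIK} to extend the theory to algebras of finite projective dimension over $R$. We show that, as far as duality is concerned, no homological condition on the $R$-module $A$ is needed, and none on the ring $R$.

Let $A$ be any finite algebra over a commutative noetherian ring $R$, and let $E(\fp)$ be the injective hull of $R/\fp$. Krause's stabilisation functor $\bfs$ embeds $\dsing(A)$ in the homotopy category $\Kac A$ of acyclic complexes of injective modules. Our main result, Theorem~\ref{th:duality}, is that there is a natural isomorphism
\[
\Hom_R(\KHom(\bfs M,Y),E(\fp))\cong
\KHom\big(Y,\Sigma^{-1}\bfs(\Hom_R(A,E(\fp))\lotimes_AM)\big)
\]
for $M$ in $\dbcat A$ and $Y$ in $\Kac A$ \emph{if and only if} $A_\fp$ has finite injective dimension as a right module. We call $A$ Gorenstein when each $A_\fp$ is Iwanaga--Gorenstein. If $A$ is Gorenstein and $R$ has a dualising complex, even a pointwise one, these dualities all come from a single autoequivalence of $\dbcat A$ (Theorem~\ref{th:nakayama}). The theorem of Iyengar and Krause is a special case.

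For a Gorenstein algebra with an isolated singularity over an arbitrary local ring, we obtain a Serre functor on the idempotent completion of $\dsing(A)$. It restricts to $\dsing(A)$ when $R$ is henselian or has a dualising complex (Theorem~\ref{th:serre}). In general it does not, even for commutative $A$ (Theorem~\ref{th:example}).

The main obstacle to a global theory is finiteness. One needs $\Ext^i_A(M,A)=0$ for $i\gg0$, and the definition gives this only one prime at a time. For commutative rings this is a theorem of Goto~\cite{Goto}, extended by Takahashi~\cite{Takahashi:2007} to modules locally of finite injective dimension. For projective algebras it is deduced from the commutative case in \cite[Theorem~4.6]{IK}. Theorem~\ref{th:vanishing} proves it for all finite algebras, by a direct argument. Two consequences are that a Gorenstein algebra over a base of finite Krull dimension is Iwanaga--Gorenstein, and that every cohomologically noetherian ring is Gorenstein.

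Section~\ref{se:finite} collects standard facts on finite algebras. The vanishing theorem is proved in Section~\ref{se:vanishing} and applied to Gorenstein algebras in Section~\ref{se:gorenstein}. Sections~\ref{se:duality} and~\ref{se:serre} contain the duality theorems, and Section~\ref{se:examples} the examples.

\section{Finite algebras}\label{se:finite}

In all that follows $R$ is a commutative noetherian ring and $A$ is a \emph{finite $R$-algebra}, that is, an associative $R$-algebra whose underlying $R$-module is finitely generated. Modules are left modules. We identify $\dbcat A$ with the subcategory of $\dcat A$ of complexes with finitely generated total cohomology. For such a complex $N$ one has
\[
\injdim_AN=\sup\{i\mid \Ext^i_A(M,N)\ne0\text{ for some }M\in\mod A\}\,.
\]

\subsection*{Injective modules}

\begin{chunk}\label{ch:injectives}
For an injective $R$-module $I$ set
\[
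\omega_I\coloneqq\Hom_R(A,I)\,.
\]
This $A$-bimodule is injective on either side. It is a direct sum of copies of the $\omega_{E(\fp)}$ with $\fp\in\Ass_RI$, each of which occurs. An injective $A$-module embeds in, and so is a summand of, $\omega_I$, where $I$ is its injective hull over $R$.

Let $M$ be in $\dbcat A$, and let $P\to M$ be a resolution by a bounded above complex of finitely generated projective modules. Evaluation gives an isomorphism
\begin{equation}\label{eq:evaluation}
\omega_I\otimes_AP\cong\Hom_R(\Hom_A(P,A),I)\,.
\end{equation}
Thus $\omega_I\lotimes_AM\cong\Hom_R(\RHom_A(M,A),I)$. The same holds for right modules.
\end{chunk}

\begin{chunk}\label{ch:cech}
Let $\fp=(x_1,\dots,x_r)$ be a prime ideal of $R$. Let $C(\fp)$ be the tensor product of the complexes $R\to R[1/x_i]$; it is a complex of flat modules in degrees $0,\dots,r$. Write $t_\fp J$ for the $\fp$-power torsion submodule of a module $J$.

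An element of $R$ acts on $\omega_{E(\fq)}$ locally nilpotently if it lies in $\fq$, and bijectively otherwise. So if $J$ is an injective $A$-module, then $J_\fp$ and $t_\fp J$ are injective, and $t_\fp J\to C(\fp)\otimes_RJ$ is a quasi-isomorphism. As $C(\fp)$ is bounded, the last assertion holds for every complex $J$ of injective modules. Applied to an injective resolution of $N\in\dbcat A$ it gives
\begin{equation}\label{eq:local-cohomology}
\varinjlim_j\Ext^i_A(A/\fp^jA,N)\cong H^i(C(\fp)\otimes_RN)\,.
\end{equation}
These modules vanish for $i\gg0$.

For $Y$ in $\KInj A$, the homotopy category of injective modules, and for $X$ in $\dcat A$, set
\[
\gam_\fp Y\coloneqq t_\fp(Y_\fp)\qquad\text{and}\qquad
\Rgam_\fp X\coloneqq C(\fp)\otimes_RX_\fp\,.
\]
The natural map $\gam_\fp Y\to\Rgam_\fp Y$ is a quasi-isomorphism.
\end{chunk}

\subsection*{Local criteria}

\begin{chunk}\label{ch:induction}
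Two observations are used in noetherian inductions. First, suppose a class of finitely generated $A$-modules contains $0$ and is closed under extensions. If $M\in\mod A$ has maximal annihilator in $R$ among the modules outside the class, then that annihilator is prime. Indeed, if $abM=0$ with $aM\neq0\ne bM$, then both $aM$ and $M/aM$ have larger annihilators.

Second, let $M'$ and $M''$ be the kernel and cokernel of multiplication by $f\in R$ on $M$, and suppose $\Ext^i_A(M'\oplus M'',N)=0$ for $i>n$. Factoring the multiplication through $fM$ shows that $f$ acts on $\Ext^i_A(M,N)$ surjectively for $i>n$, and bijectively for $i>n+1$.
\end{chunk}

\begin{chunk}\label{ch:local}
Let $(R,\fm)$ be local and set $\bar A\coloneqq A/\rad A$. This ring is semisimple and is annihilated by $\fm$. For $N$ in $\dbcat A$ one has
\[
\injdim_AN=\sup\{i\mid\Ext^i_A(\bar A,N)\ne0\}\,.
\]
This follows from \ref{ch:induction}, with $f$ chosen in $\fm$, and Nakayama's lemma. Moreover
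\[
N\text{ is perfect}\iff\Ext^i_A(N,\bar A)=0\text{ for }i\gg0
\iff\Tor_i^A(\bar A,N)=0\text{ for }i\gg0\,,
\]
as one sees from a minimal projective resolution over the $\fm$-adic completion of $A$.

For arbitrary $R$, a theorem of Bass and Murthy says that $N$ is perfect if $N_\fp$ is perfect over $A_\fp$ for each $\fp$; see \cite[Theorem~3.7]{GIK}.
\end{chunk}

\begin{lemma}\label{le:koszul}
Let $(R,\fm)$ be local, set $E\coloneqq E(\fm)$, and let $K$ be the Koszul complex on a set of generators of $\fm$. Then $W\coloneqq K\otimes_R\omega_E$ is in $\dbcat A$, and the following conditions are equivalent.
\begin{enumerate}
\item $\injdim_{\op A}A$ is finite;
\item The $A$-module $\omega_E$ has finite flat dimension;
\item The $A$-complex $W$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R$-module $H^*(W)$ is artinian and annihilated by $\fm$, so it has finite length. For $L$ in $\mod\op A$, the right-handed version of \eqref{eq:evaluation} gives
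\[
\Tor^A_i(L,\omega_E)\cong\Hom_R(\Ext^i_{\op A}(L,A),E)\,.
\]
Hence (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds by \ref{ch:local}. Since $\fm\bar A=0$, the complex $\bar A\lotimes_AW$ is a direct sum of shifts of $\bar A\lotimes_A\omega_E$. So (3) implies $\Ext^i_{\op A}(\bar A,A)=0$ for $i\gg0$, and this is (1) by \ref{ch:local}.
\end{proof}

\section{Vanishing of cohomology}\label{se:vanishing}

A single Ext module that vanishes at a prime vanishes on a neighbourhood of it. The difficulty is to find one neighbourhood that serves for all large degrees. We do this by propagating vanishing from each degree to the next along the $\fp$-adic filtration. In the commutative case that filtration is used for a similar purpose by Takahashi~\cite{Takahashi:2006}. The first lemma is a form of the d\'evissage that underlies Grothendieck's generic freeness theorem.

\begin{lemma}\label{le:finite-list}
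Let $\fp$ be an ideal of $R$. There is a finite set $\mathcal X$ of finitely generated $A/\fp A$-modules such that each $\fp^jA/\fp^{j+1}A$, for $j\ge 0$, has a finite filtration whose subquotients are isomorphic to members of $\mathcal X$.
\end{lemma}

\begin{proof}
Write $\fp=(x_1,\dots,x_r)$ with $r\geq 1$. Order $\bbN^r$ first by total degree and then lexicographically. For $\alpha\in\bbN^r$ set
\[
F_\alpha\coloneqq\sum_{\beta\ge\alpha}Ax^\beta\,,\qquad
F^+_\alpha\coloneqq\sum_{\beta>\alpha}Ax^\beta\,,\qquad
I_\alpha\coloneqq\{a\in A\mid ax^\alpha\in F_\alpha^+\}\,.
\]
The $F_\alpha$ with $\alpha$ of degree $j$ induce a finite filtration of $\fp^jA/\fp^{j+1}A$, with subquotients $F_\alpha/F_\alpha^+\cong A/I_\alpha$. Since the order is compatible with addition, $I_\alpha\subseteq I_{\alpha+\gamma}$ for all $\gamma\in\bbN^r$.

By Dickson's lemma, each infinite sequence in $\bbN^r$ has an infinite subsequence that is non-decreasing in every coordinate. So infinitely many distinct $I_\alpha$ would give an infinite strictly ascending chain of ideals in $A$. Thus the set of the modules $A/I_\alpha$ is finite.
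\end{proof}

\begin{proposition}\label{pr:generic}
Let $N$ be in $\dbcat A$ and let $\fp$ be a prime ideal with $\injdim_{A_\fp}N_\fp<\infty$. For each $M\in\mod A$ with $\fp M=0$ there is an $f\in R\smallsetminus\fp$ such that $\Ext^i_A(M,N)_f=0$ for all $i\gg0$.
\end{proposition}

\begin{proof}
Let $\fr\subseteq A$ be the preimage of $\rad A_\fp$ and set $S\coloneqq A/\fr$. Then $\fp A\subseteq\fr$, and the ring $S_\fp$ is semisimple. Call an $A_f$-module \emph{good} if it has a finite filtration whose subquotients are finitely generated projective $S_f$-modules. This property survives further localisation.

Let $X$ be a finitely generated $A/\fp A$-module. We claim that $X_f$ is good for some $f\notin\fp$. Indeed, $X_\fp$ has finite length, so $(\fr^eX)_\fp=0$ for some $e$. Each $\fr^jX/\fr^{j+1}X$ is a quotient of a finite free $S$-module, and the quotient map splits after localising at $\fp$. Inverting a single element outside $\fp$ therefore kills $\fr^eX$ and splits these maps for $j<e$. This proves the claim.

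Choose $n>\injdim_{A_\fp}N_\fp$ such that $H^i(C(\fp)\otimes_RN)=0$ for $i>n$, and let $\mathcal X$ be as in Lemma~\ref{le:finite-list}. Choose $f\notin\fp$ such that $\Ext^n_A(S,N)_f=0$, and such that $M$, $\fr/\fp A$ and the members of $\mathcal X$ become good over $A_f$. Replace $R$ by $R_f$, and localise all the data accordingly. Now $\fr/\fp^jA$ is good for \emph{every} $j\ge1$.

Suppose $\Ext^i_A(S,N)=0$ for some $i\ge n$. Then $\Ext^i_A(-,N)$ vanishes on all good modules. So the exact sequences
\[
0\lra\fr/\fp^jA\lra A/\fp^jA\lra S\lra0
\]
give compatible injections $\Ext_A^{i+1}(S,N)\to\Ext^{i+1}_A(A/\fp^jA,N)$. Passing to the colimit and using \eqref{eq:local-cohomology}, we obtain an injection
\[
\Ext_A^{i+1}(S,N)\lra H^{i+1}(C(\fp)\otimes_RN)=0\,.
\]
By induction $\Ext^i_A(S,N)=0$ for all $i\ge n$. Since $M$ is good, $\Ext^i_A(M,N)=0$ for all $i\ge n$.
\end{proof}

For $A=R$ and $N$ a module, the equivalence of (1) and (2) below is due to Takahashi~\cite[Theorem~1.2]{Takahashi:2007}.

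\begin{theorem}\label{th:vanishing}
Let $A$ be a finite $R$-algebra. For $N$ in $\dbcat A$ the following conditions are equivalent.
\begin{enumerate}
\item $\injdim_{A_\fp}N_\fp<\infty$ for each $\fp\in\Spec R$;
\item For each $M\in\mod A$ one has $\Ext^i_A(M,N)=0$ for $i\gg0$;
\item There is an integer $c$ with $\injdim_{A_\fp}N_\fp\le c+\dim R_\fp$ for all $\fp\in\Spec R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(2) Let $M$ be a counterexample with maximal annihilator in $R$. By \ref{ch:induction} this annihilator is a prime $\fp$. Choose $f\notin\fp$ as in Proposition~\ref{pr:generic}. The kernel and cokernel of $f$ on $M$ are annihilated by $\fp+(f)$, so they satisfy (2). Hence for $i\gg0$ the element $f$ acts bijectively on $\Ext^i_A(M,N)$, and
\[
\Ext^i_A(M,N)\cong\Ext^i_A(M,N)_f=0\,.
\]
This is a contradiction.

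(2)$\Rightarrow$(3) By noetherian induction on $\Spec R$, it suffices to find for each prime $\fp$ an element $f\notin\fp$ and an integer $c$ that works for all primes $\fq\supseteq\fp$ with $f\notin\fq$. Set $R'\coloneqq R/\fp$ and choose $f\notin\fp$ such that $(A/\fp A)_f$ is free over $R'_f$. Consider the finitely generated $A$-module
\[
M\coloneqq\Hom_{R'}(A/\fp A,R')\,,
\]
and choose $c$ such that $\Ext^i_A(M,N)=0$ for $i>c$.

Localise everything at a prime $\fq$ as above, and let $k$ be the residue field. We may assume $N\ne0$. By (2) and \ref{ch:local}, the number $n\coloneqq\injdim_AN$ is finite, and $\Ext^n_A(L,N)\ne0$ for some simple module $L$.

Let $\boldsymbol y$ be a maximal $R'$-regular sequence, of length $l\le\dim R$. Then $k$ embeds in $R'/\boldsymbol yR'$. As $A/\fp A$ is free over $R'$, the sequence $\boldsymbol y$ is $M$-regular, and
\[
M/\boldsymbol yM\cong\Hom_{R'}(A/\fp A,R'/\boldsymbol yR')\supseteq\Hom_R(A,k)\,.
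\]
The module on the right contains $L$, because $\Hom_R(L,k)\ne0$. Since $\Ext^{n+1}_A(-,N)$ vanishes on $\mod A$, the map $\Ext^n_A(M/\boldsymbol yM,N)\to\Ext^n_A(L,N)$ is onto. On the other hand, the regularity of $\boldsymbol y$ gives $\Ext^i_A(M/\boldsymbol yM,N)=0$ for $i>c+l$. Thus $n\le c+l$.
\end{proof}

\section{Gorenstein algebras}\label{se:gorenstein}

\begin{definition}
A finite $R$-algebra $A$ is \emph{left Gorenstein} if $\injdim_{A_\fp}A_\fp<\infty$ for each $\fp\in\Spec R$. It is \emph{right Gorenstein} if $\op A$ is left Gorenstein, and \emph{Gorenstein} if it is both.
\end{definition}

The Gorenstein algebras of \cite{GIK,IK} are those that are, in addition, projective over $R$. In \cite{Shen} ours are called locally Iwanaga--Gorenstein.

A module $M\in\mod A$ is \emph{maximal Cohen--Macaulay} if $\Ext^i_A(M,A)=0$ for $i\geq 1$. We write $\smcm A$ for the category of these modules modulo projectives, and $\dsing(A)$ for the quotient of $\dbcat A$ by the perfect complexes. The next result removes the projectivity hypothesis from \cite[Theorems~6.5, 7.5 and~7.6]{GIK}.

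\begin{theorem}\label{th:gorenstein}
Let $A$ be a finite $R$-algebra.
\begin{enumerate}
\item $A$ is left Gorenstein if and only if each $M\in\mod A$ satisfies $\Ext^i_A(M,A)=0$ for $i\gg0$. When $\dim R$ is finite, this is equivalent to $\injdim_AA<\infty$.
\item If $A$ is Gorenstein, then $\RHom_A(-,A)$ is a duality between $\dbcat A$ and $\dbcat{\op A}$, and the natural functor $\smcm A\to\dsing(A)$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{th:vanishing} for $N=A$, since $\injdim_AA=\sup_\fp\injdim_{A_\fp}A_\fp$.

(2) By (1), the functors $\RHom_A(-,A)$ and $\RHom_{\op A}(-,A)$ preserve boundedness. Hence the biduality maps are compatible with localisation. They are isomorphisms because this is so over Iwanaga--Gorenstein rings \cite[\S4]{Buchweitz}.

In the same way, a maximal Cohen--Macaulay module $M$ is totally reflexive: it is reflexive, and $\Hom_A(M,A)$ is maximal Cohen--Macaulay over $\op A$. Over any noetherian ring, the stable category of totally reflexive modules embeds fully in the singularity category \cite[Theorem~3.1]{BJO}. The embedding is essentially surjective here, since each object of $\dsing(A)$ is a shift of a module, whose high syzygies are maximal Cohen--Macaulay by (1).
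\end{proof}

\begin{chunk}\label{ch:localisation}
Let $A$ be Gorenstein. It follows from the theorem that each $\Hom_{\dsing(A)}(M,N)$ is a finitely generated $R$-module, whose localisation at $\fp$ is $\Hom_{\dsing(A_\fp)}(M_\fp,N_\fp)$.
\end{chunk}

The argument for the following corollary is that of \cite[Theorem~6.12]{GIK}, where both rings are assumed to be projective over $R$.

\begin{corollary}
A ring that is derived equivalent to a Gorenstein $R$-algebra is itself a Gorenstein $R$-algebra.
\end{corollary}

\begin{proof}
Such a ring $B$ is the endomorphism ring of a tilting complex over the given algebra $A$, so it is a finite $R$-algebra. There is an equivalence $\dbcat A\simeq\dbcat B$ that identifies the perfect complexes, and likewise for the opposite rings. By Theorem~\ref{th:gorenstein}, being left Gorenstein means that $\Ext^i(M,P)=0$ for $i\gg0$ whenever $M$ is in the bounded derived category and $P$ is perfect.
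\end{proof}

\subsection*{Cohomologically noetherian rings}
A noetherian ring $A$ is \emph{cohomologically noetherian} if some graded-commutative ring acts centrally on $\dbcat A$ so that every $\Ext^*_A(M,N)$ is a noetherian module over it. Such a ring is a finite algebra over its centre, which is noetherian; see \cite[\S6]{GIK}. For finite projective algebras the following is \cite[Theorem~6.16]{GIK}.

\begin{theorem}
A finite $R$-algebra that is cohomologically noetherian is Gorenstein.
\end{theorem}

\begin{proof}
The hypothesis implies that $\Ext^*_A(M,N)$ is finitely generated over $\Ext^*_A(M,M)$ and also over $\Ext^*_A(N,N)$. Each $A_\fp$ inherits this property, since every object of $\dbcat{A_\fp}$ is a localisation of one in $\dbcat A$. As only this property is used, we may assume $R$ is local.

The module $\Ext^*_A(\bar A,A)$ is finitely generated over a ring concentrated in degree zero, so it is bounded. Thus $\injdim_AA$ is finite. The complex $W$ from Lemma~\ref{le:koszul} is a bounded complex of injective modules, so $\Ext^*_A(W,W)$ is bounded. Hence $\Ext^*_A(W,\bar A)$ is bounded, and $W$ is perfect. By that lemma, $\injdim_{\op A}A$ is finite.
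\end{proof}

\section{Local duality}\label{se:duality}

\begin{chunk}\label{ch:stabilisation}
We recall some results of Krause~\cite[\S\S4--5]{Krause}, valid over any noetherian ring; see also \cite[\S2]{IK}. Morphisms in the homotopy category are denoted $\KHom$. Let $\bfi\colon\dcat A\to\KInj A$ be the K-injective resolution functor. The inclusion $\Kac A\subseteq\KInj A$ has a left adjoint $\lambda$, whose kernel is the localising subcategory generated by $\bfi A$. The \emph{stabilisation functor} is
\[
\bfs\coloneqq\lambda\bfi\colon\dcat A\lra\Kac A\,.
\]
It induces a fully faithful functor $\dsing(A)\to\Kac A$. In particular, $M\in\dbcat A$ is perfect if and only if $\bfs M=0$.

Let $P\to M$ be a resolution as in \ref{ch:injectives}. By \cite[Lemma~2.1]{IK}, which also holds over any noetherian ring, there is a natural isomorphism
\[
\KHom(\bfi M,Y)\cong H^0(\Hom_A(P,A)\otimes_AY)\qquad\text{for }Y\in\KInj A\,.
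\]
With adjunction and \eqref{eq:evaluation} this gives, for each injective $R$-module $I$, the Auslander--Reiten formula of Krause and Le~\cite{KL}:
\begin{equation}\label{eq:AR}
\Hom_R(\KHom(\bfi M,Y),I)\cong\KHom(Y,\omega_I\otimes_AP)\,.
\end{equation}
\end{chunk}

In \cite{IK} the stabilisation functor is controlled by an injective resolution of $A$ over $A\otimes_R\op A$, which uses the projectivity of $A$. The following lemma takes its place.

\begin{lemma}\label{le:flat}
If $X$ is isomorphic in $\dcat A$ to a bounded complex of flat modules, then $\bfs X=0$.
\end{lemma}

\begin{proof}
As $\bfs$ is exact, we may assume $X$ is a flat module. For $Y$ in $\Kac A$ one has
\[
\KHom(\bfs X,Y)\cong\KHom(\bfi X,Y)\cong\KHom(X,Y)\cong\Ext^1_A(X,Z^{-1}(Y))\,,
\]
where the second isomorphism is \cite[Lemma~2.1]{Krause}. The last group is zero, because the cycles of an acyclic complex of injective modules are cotorsion. This is a theorem of \v{S}\v{t}ov\'{\i}\v{c}ek; see \cite{BCE}, where it is proved for acyclic complexes of cotorsion modules.
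\end{proof}

Here is the main theorem. The passage from (2) to (3) follows the method of Iyengar and Krause~\cite{IK}.

\begin{theorem}\label{th:duality}
Let $A$ be a finite $R$-algebra and $I$ an injective $R$-module. The following conditions are equivalent.
\begin{enumerate}
\item For each $\fp\in\Ass_RI$ the right $A_\fp$-module $A_\fp$ has finite injective dimension;
\item The complex $\Hom_A(\omega_I,Y)$ is acyclic for each $Y$ in $\Kac A$;
\item For $M$ in $\dbcat A$ and $Y$ in $\Kac A$ there is a natural isomorphism
\[
\Hom_R(\KHom(\bfs M,Y),I)\cong\KHom(Y,\Sigma^{-1}\bfs(\omega_I\lotimes_AM))\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) says $\lambda\omega_I=0$. Also $\lambda\omega_I=\bfs\omega_I$, since $\omega_I$ is injective.

(1)$\Rightarrow$(2) Fix $\fp\in\Ass_RI$. By Lemma~\ref{le:koszul} the module $\omega_{E(\fp)}$ has finite flat dimension over $A_\fp$, and hence over $A$. So $\lambda\omega_{E(\fp)}=0$ by Lemma~\ref{le:flat}. As $\lambda$ preserves direct sums, $\lambda\omega_I=0$.

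(2)$\Rightarrow$(1) Fix $\fp\in\Ass_RI$, and let $W$ be the complex that Lemma~\ref{le:koszul} attaches to the $R_\fp$-algebra $A_\fp$. It is bounded, and its terms are finite direct sums of copies of $\omega_{E(\fp)}$, which is a summand of $\omega_I$. So $\KHom(W,Y)=0$ for all $Y$ in $\Kac A$. Restriction of scalars embeds $\KInj{A_\fp}$ fully in $\KInj A$, so the same holds for all $Y$ in $\Kac{A_\fp}$. Thus the stabilisation of $W$ over $A_\fp$ is zero. As $W$ is in $\dbcat{A_\fp}$, it is perfect, and Lemma~\ref{le:koszul} gives (1).

(2)$\Rightarrow$(3) Let $P\to M$ be a resolution as in \ref{ch:injectives} and set $X\coloneqq\omega_I\otimes_AP$. This complex is bounded above, and its terms are summands of finite direct sums of copies of $\omega_I$. In $\KInj A$ it is the homotopy colimit of its bounded subcomplexes $X^{\geqslant-n}$. Therefore $\lambda X=0$.

The cone $Z$ of the resolution $X\to\bfi X$ is acyclic, so $Z\cong\lambda Z\cong\lambda\bfi X=\bfs X$. We get an exact triangle
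\[
\Sigma^{-1}\bfs X\lra X\lra\bfi X\lra\bfs X\,.
\]
It is functorial in $M$, because no shift of $X$ has a nonzero morphism to an object of $\Kac A$. Since $Y$ is acyclic, it has no nonzero morphism to a shift of $\bfi X$. This gives the last isomorphism below:
\begin{align*}
\Hom_R(\KHom(\bfs M,Y),I)&\cong\Hom_R(\KHom(\bfi M,Y),I)\\
&\cong\KHom(Y,X)\\
&\cong\KHom(Y,\Sigma^{-1}\bfs X)\,.
\end{align*}
The first one is adjunction and the second is \eqref{eq:AR}.

(3)$\Rightarrow$(2) Take $M=A$ and $Y=\Sigma^{-1}\bfs\omega_I$. As $\bfs A=0$, we get $\bfs\omega_I=0$.
\end{proof}

A complex $Y$ in $\Kac A$ is \emph{totally acyclic} if $\Hom_A(J,Y)$ is acyclic for each injective module $J$. In view of \ref{ch:injectives}, the theorem has the following consequence. For commutative rings, the first equivalence is known from \cite{IK:2006} and \cite{CK}.

\begin{corollary}
A finite $R$-algebra $A$ is right Gorenstein if and only if every acyclic complex of injective $A$-modules is totally acyclic, if and only if the duality in Theorem~\ref{th:duality}(3) holds for every injective $R$-module $I$.\qed
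\end{corollary}

\subsection*{The Nakayama functor}
A complex $D$ in $\dbcat R$ is \emph{pointwise dualising} if $D_\fp$ is a dualising complex for $R_\fp$ for each $\fp$. Examples are dualising complexes, and $D=R$ for a Gorenstein ring $R$ of any dimension. We replace $D$ by its minimal injective resolution. By the structure of dualising complexes over local rings \cite[Chapter~V]{Hartshorne}, each $E(\fp)$ occurs in $D$ exactly once, say in degree $\delta(\fp)$, and each $D_\fp$ is a bounded complex. Set
\[
\omega\coloneqq\Hom_R(A,D)\qquad\text{and}\qquad\nu\coloneqq\omega\lotimes_A-\,.
\]
Here $\omega$ is a complex of $A$-bimodules.

\begin{theorem}\label{th:nakayama}
Let $A$ be a Gorenstein $R$-algebra and $D$ a pointwise dualising complex for $R$. Then $\nu$ induces autoequivalences of $\dbcat A$ and of $\dsing(A)$. For $\fp\in\Spec R$, $M\in\dbcat A$ and $Y\in\Kac A$ there is a natural isomorphism
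\[
\Hom_R(\KHom(\bfs M,Y),E(\fp))\cong\KHom(Y,\Sigma^{\delta(\fp)-1}\gam_\fp\bfs(\nu M))\,.
\]
\end{theorem}

\begin{proof}
Let $P\to M$ be a resolution as in \ref{ch:injectives} and set $Q\coloneqq\Hom_A(P,A)$. By Theorem~\ref{th:gorenstein}, $Q$ is in $\dbcat{\op A}$. Let $\theta\colon\omega\otimes_AP\to\Hom_R(Q,D)$ be the evaluation map, and consider
\[
(\omega\otimes_AP)_\fp\xrightarrow{\ \theta_\fp\ }\Hom_R(Q,D)_\fp\lra\Hom_R(Q,D_\fp)\,.
\]
The composite is an isomorphism of complexes because $D_\fp$ is bounded. The second map is a quasi-isomorphism because $H^*(Q)$ is finitely generated over $R$. Hence $\theta$ is a quasi-isomorphism, and
\[
\nu M\cong\RHom_R(\RHom_A(M,A),D)\,.
\]
By Theorem~\ref{th:vanishing}, applied to $R$ and $D$, the functor $\RHom_R(-,D)$ preserves boundedness. Biduality can then be checked locally, so this functor is a duality between $\dbcat{\op A}$ and $\dbcat A$. Thus $\nu$ is a composite of two dualities, and is an autoequivalence of $\dbcat A$.

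By \ref{ch:local}, a complex $M$ is perfect precisely when each $N\in\dbcat A$ satisfies $\Ext^i_A(M,N)=0$ for $i\gg0$. So $\nu$ and its inverse preserve perfect complexes, and $\nu$ induces an autoequivalence of $\dsing(A)$.

One has $\gam_\fp\omega=\Sigma^{-\delta(\fp)}\omega_{E(\fp)}$, and the quasi-isomorphism $\gam_\fp\omega\to\Rgam_\fp\omega$ is a map of complexes of bimodules. Tensoring with $P$ gives
\begin{equation}\label{eq:gamma-nu}
\omega_{E(\fp)}\lotimes_AM\cong\Sigma^{\delta(\fp)}\Rgam_\fp(\nu M)\,.
\end{equation}
Given Theorem~\ref{th:duality}, it remains to see that $\bfs\Rgam_\fp X\cong\gam_\fp\bfs X$ for $X\in\dbcat A$.

The functor $\gam_\fp$ on $\KInj A$ is exact, and it preserves direct sums and acyclic complexes. The complex $\gam_\fp\bfi X$ may be taken bounded below, so it is isomorphic to $\bfi\Rgam_\fp X$. In particular $\lambda\gam_\fp\bfi A\cong\bfs\Rgam_\fp A=0$ by Lemma~\ref{le:flat}. Hence $\gam_\fp$ preserves the kernel of $\lambda$. The cone of $\bfi X\to\bfs X$ lies in that kernel, so applying $\lambda\gam_\fp$ to this morphism gives the required natural isomorphism.
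\end{proof}

When $A$ is projective over $R$, one may assume $R$ is Gorenstein \cite[6.4]{GIK} and take $D=R$. Then $\omega\simeq\Hom_R(A,R)$ and $\delta(\fp)=\dim R_\fp$, and one recovers \cite[Theorem~1.2]{IK}, expressed in terms of $\Kac A$.

\section{Serre duality}\label{se:serre}

In this section $(R,\fm)$ is local, $(-)^\vee\coloneqq\Hom_R(-,E(\fm))$, and $A$ is a Gorenstein $R$-algebra. A \emph{Serre functor} on an $R$-linear category with morphism modules of finite length is an autoequivalence $\mathbb S$ with natural isomorphisms $\Hom(X,Y)^\vee\cong\Hom(Y,\mathbb SX)$.

\begin{chunk}
Let $\dsing^0(A)\subseteq\dsing(A)$ consist of the complexes $M$ with $M_\fp$ perfect for all $\fp\ne\fm$. By \ref{ch:localisation} these are the objects whose endomorphism ring has finite length, and all morphism modules between them have finite length. Let $\mathcal T(A)$ be the idempotent completion of $\dsing^0(A)$. We identify it with the category of direct summands in $\Kac A$ of the objects $\bfs M$ with $M\in\dsing^0(A)$.

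As in \cite{GIK}, we say $A$ has an \emph{isolated singularity} if $A_\fp$ has finite global dimension for all $\fp\ne\fm$. In that case $\dsing^0(A)=\dsing(A)$.
\end{chunk}

The use of Koszul objects in the next proof is familiar from the commutative case; see \cite{KMV,Orlov}.

\begin{theorem}\label{th:serre}
Let $R$ be a local ring and $A$ a Gorenstein $R$-algebra.
\begin{enumerate}
\item The category $\mathcal T(A)$ has a Serre functor $\mathbb S$, and
\[
\mathbb S(\bfs M)\cong\Sigma^{-1}\bfs(A^\vee\lotimes_AM)\qquad\text{for }M\in\dsing^0(A)\,.
\]
\item If $R$ is henselian, then $\dsing^0(A)\simeq\mathcal T(A)$, so $\dsing^0(A)$ has a Serre functor.
\item If $R$ has a dualising complex, then $\Sigma^{\delta(\fm)-1}\nu$ is a Serre functor on $\dsing^0(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal D\subseteq\dbcat A$ consist of the complexes with cohomology of finite length, and let $\mathcal P\subseteq\mathcal D$ consist of the perfect ones. By \eqref{eq:evaluation},
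\[
F\coloneqq A^\vee\lotimes_A-\cong\RHom_A(-,A)^\vee\,.
\]
Both $\RHom_A(-,A)$ and $(-)^\vee$ are dualities between $\mathcal D$ and its analogue over $\op A$. So $F$ is an autoequivalence of $\mathcal D$. By \ref{ch:local}, an object $M\in\mathcal D$ lies in $\mathcal P$ precisely when each $N\in\mathcal D$ satisfies $\Ext^i_A(M,N)=0$ for $i\gg0$. Hence $F$ induces an autoequivalence of $\mathcal D/\mathcal P$.

We claim that $\mathcal T(A)$ is the idempotent completion of $\mathcal D/\mathcal P$. Write $\fm=(x_1,\dots,x_r)$. A morphism from a perfect complex $P$ to an object of $\mathcal D$ is annihilated by some $x_1^n$, so it factors through the cone of $x_1^n\colon P\to P$. Repeating this with $x_2,\dots,x_r$ shows that it factors through an object of $\mathcal P$. This factorisation property implies that $\mathcal D/\mathcal P\to\dsing^0(A)$ is fully faithful \cite[Proposition~10.2.6]{KS}.

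Next let $M$ be in $\dsing^0(A)$. Some $x_1^n$ acts as zero on $M$ in $\dsing(A)$, so $M$ is a summand there of the cone of $x_1^n\colon M\to M$. Repeating this with $x_2,\dots,x_r$ shows that $M$ is a summand of an object of $\mathcal D$. This proves the claim.

Thus $\Sigma^{-1}F$ extends to an autoequivalence $\mathbb S$ of $\mathcal T(A)$. The isomorphism in Theorem~\ref{th:duality}, for $I=E(\fm)$, is natural in $M\in\mathcal D$. It is therefore natural on $\mathcal D/\mathcal P$ and passes to direct summands. This gives
\[
\KHom(X,Y)^\vee\cong\KHom(Y,\mathbb SX)\qquad\text{for }X\in\mathcal T(A)\text{ and }Y\in\Kac A\,.
\]
For $M\in\dsing^0(A)$, the objects $\mathbb S(\bfs M)$ and $\Sigma^{-1}\bfs(A^\vee\lotimes_AM)$ represent the same functor on $\Kac A$, so they are isomorphic.

(2) Finite algebras over a henselian local ring are semiperfect. So idempotents in the stable endomorphism ring of a finitely generated $A$-module lift to idempotent endomorphisms of the module. Hence $\smcm A\simeq\dsing(A)$ is idempotent complete, and so is its thick subcategory $\dsing^0(A)$.

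(3) The autoequivalence $\nu$ of $\dsing(A)$ is $R$-linear, so it restricts to one of $\dsing^0(A)$. Let $M$ be in $\dsing^0(A)$. The cone of the natural map $\Rgam_\fm(\nu M)\to\nu M$ is an iterated extension of shifts of complexes $(\nu M)_f$ with $f\in\fm$. Each of these is perfect over $A_f$ by \ref{ch:local}, and so is annihilated by $\bfs$, by Lemma~\ref{le:flat}. Now \eqref{eq:gamma-nu} gives a natural isomorphism
\[
\bfs(A^\vee\lotimes_AM)\cong\Sigma^{\delta(\fm)}\bfs(\nu M)\,,
\]
and Theorem~\ref{th:duality} finishes the proof.
\end{proof}

For $A$ projective over $R$ with an isolated singularity, part (3) is \cite[Theorem~7.8]{GIK}.

\section{Examples}\label{se:examples}

We now show that the idempotent completion cannot be omitted from Theorem~\ref{th:serre}(1). The construction starts from the one Nagata used to produce rings that are not universally catenary \cite[Appendix~A1, Example~2]{Nagata}.

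\begin{theorem}\label{th:example}
There is a noetherian local domain $R$ and a commutative Gorenstein $R$-algebra $A$ with an isolated singularity such that $\dsing(A)$ has no Serre functor.
\end{theorem}

The ring $A$ will have two singular points, of heights two and three. A Serre functor has to act by an odd shift at one and by an even shift at the other, and the class group of $A$ will rule this out.

\begin{chunk}\label{ch:construction}
Set $k\coloneqq\mathbb C$. The power series $t\coloneqq e^z-1\in k[[z]]$ is transcendental over $k(z)$. The ring $V\coloneqq k(z,t)\cap k[[z]]$ is a discrete valuation ring with uniformiser $z$ and completion $k[[z]]$. Set $B\coloneqq V\cap k[z^{\pm1},t]$. Then $zB=B\cap zV$, and
\[
B[1/z]=k[z^{\pm1},t]\,,\qquad B/zB=k\,,\qquad B_{zB}=V\,.
\]
For the last equality, write an element of $V$ as $a/b$ with $a,b\in k[z,t]$, and divide $a$ and $b$ by the power of $z$ that makes $b$ a unit in $V$. Set
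\[
C\coloneqq B[x,y]/(ux-yg)\,,\qquad\text{where }u\coloneqq x+t\text{ and }g\coloneqq y^2-z^2(z-1)\,.
\]
Let $\fm_1\coloneqq(z,x,y)$, and let $\fm_2$ be the kernel of the map $C\to k$ with $z\mapsto1$ and $t,x,y\mapsto0$. Let $A$ be the localisation of $C$ at the complement of $\fm_1\cup\fm_2$. Its localisations at the two maximal ideals are
\[
A_1=\frac{V[x,y]_{(z,x,y)}}{(ux-yg)}\qquad\text{and}\qquad
A_2=\frac{k[z,t,x,y]_{(z-1,t,x,y)}}{(ux-yg)}\,.
\]
These are hypersurfaces of dimension $2$ and $3$. As $A$ is semilocal, it is noetherian and has finite self-injective dimension. Set $\fq\coloneqq(x,y)A$.
\end{chunk}

\begin{lemma}\label{le:class-group}
With this notation, the following statements hold.
\begin{enumerate}
\item $A$ is a normal domain, and it is regular at each non-maximal prime.
\item $\fq$ is a prime of height one, and its class $\gamma$ generates $\Cl(A)$.
\item The image $\gamma_i$ of $\gamma$ in the class group of the completion $\widehat A_i$ has order $3$ for $i=1$, and infinite order for $i=2$.
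\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $z$ is prime in the domain $B[x,y]$, and $ux-yg\equiv x^2-y^3$ modulo $z$. So $z$ is not a zero divisor in $C$, and $C$ embeds in the domain
\[
C[1/z]=k[z^{\pm1},u,x,y]/(ux-yg)\,.
\]
At a singular point of this hypersurface one has $u=x=yg=g+2y^2=0$. This forces $y=g=0$ and $z=1$, so the point is $\fm_2$.

The ring $A/zA\cong k[x,y]_{(x,y)}/(x^2-y^3)$ is a one-dimensional local domain. So the only non-maximal prime of $A$ containing $z$ is $zA$, and there $A$ is a discrete valuation ring. Normality follows from Serre's criterion.

(2) The ring $A[1/zx]$ is a localisation of $k[z^{\pm1},x^{\pm1},y]$, so it is factorial. Hence $\Cl(A)$ is generated by the primes of height one that contain $zx$. One of them is the principal ideal $zA$, which does not contain $x$.

The ring $C[1/z]/(x)=k[z^{\pm1},u,y]/(yg)$ is reduced with two minimal primes, since $g$ is irreducible. So the other primes are the contractions of $(x,y)A[1/z]$ and $(x,g)A[1/z]$, and their sum is the divisor of $x$. The first of them is $\fq$, because $A/\fq$ is a localisation of the domain $B$.

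(3) The elements $u,x,y,g$ form a regular system of parameters of $k[[z-1,t,x,y]]$. Thus $\widehat A_2\cong k[[u,x,y,g]]/(ux-yg)$, whose class group is $\bbZ$.

Next, $k[[z,x,y]]=k[[u,x,y]]$ and $z=\log(1+u-x)$ lies in $(u,x)$. One has
\[
ux-yg=\big(ux+yz^2(z-1)\big)-y^3\,.
\]
The bracketed term lies in $(u,x)^2$ and equals $ux$ modulo $y$. By the Morse lemma with parameter $y$, it becomes $u'x'$ after a change of the variables $u,x$. Thus $\widehat A_1\cong k[[u',x',y]]/(u'x'-y^3)$, whose class group is $\bbZ/3$.

In both completions $x$ and $y$ generate a prime of height one. It is not principal, since $x$ and $y$ are linearly independent modulo the square of the maximal ideal. So $\gamma_1\neq 0$ and $\gamma_2\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $A$ be as in \ref{ch:construction} and set $R\coloneqq k+\rad A$. Since $A/\rad A=k\times k$, the $R$-module $A$ is generated by two elements. So $R$ is noetherian, by the Eakin--Nagata theorem, and it is local with maximal ideal $\rad A$. By Lemma~\ref{le:class-group}(1), the Gorenstein $R$-algebra $A$ has an isolated singularity. On modules of finite length, Matlis duality over each of $R$, $A_1$ and $A_2$ is $\Hom_k(-,k)$.

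Suppose there is an object $N$ and a natural isomorphism
\[
\Hom_{\dsing(A)}(\fq,-)^\vee\cong\Hom_{\dsing(A)}(-,N)\,.
\]
By naturality this is an isomorphism of $A$-modules, so we may localise it at $\fm_i$. The functor $\dsing(A)\to\dsing(A_i)$ is essentially surjective. On morphisms it is localisation, by \ref{ch:localisation} applied with base ring $A$, and it is full because the morphism modules have finite length. Hence $N_{\fm_i}$ represents the dual of $\Hom_{\dsing(A_i)}(\fq_{\fm_i},-)$. By Auslander's theorem, which is Theorem~\ref{th:serre}(3) for $A_i$ over itself,
\[
N_{\fm_1}\cong\Sigma\,\fq_{\fm_1}\ \text{ in }\dsing(A_1)\qquad\text{and}\qquad
N_{\fm_2}\cong\Sigma^2\fq_{\fm_2}\ \text{ in }\dsing(A_2)\,.
\]

Over a normal noetherian domain, the \emph{determinant} of a finitely generated module of rank $r$ is the class of the reflexive hull of its $r$th exterior power. It is additive on exact sequences and compatible with flat extensions of normal domains. Over a semilocal domain projective modules are free, so the determinant induces a homomorphism $K_0(\dsing(-))\to\Cl(-)$ for each of the rings $A$, $A_i$ and $\widehat A_i$.

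By Lemma~\ref{le:class-group}(2), the determinant of $N$ is $n\gamma$ for an integer $n$. The isomorphisms above give $n\gamma_1=-\gamma_1$ and $n\gamma_2=\gamma_2$. The second equation forces $n=1$, and then $2\gamma_1=0$. This contradicts Lemma~\ref{le:class-group}(3).
\end{proof}

The algebra $A$ above is of course projective over itself. The last example shows that in general no change of the base ring leads back to the setting of \cite{GIK,IK}.

\begin{example}
The ring $T\coloneqq A/\fq$ is Nagata's semilocal regular domain, with maximal ideals of heights $1$ and $2$. The triangular matrix ring
\[
\Lambda\coloneqq\begin{pmatrix}T&T/\rad T\\0&k\end{pmatrix}
\]
has finite global dimension and is finite over its centre $Z\coloneqq k+\rad T$. So $\Lambda'\coloneqq\Lambda[\varepsilon]/(\varepsilon^2)$ is a Gorenstein $Z$-algebra, singular at every prime, and Theorems~\ref{th:duality} and~\ref{th:serre}(1) apply to it.

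The two-dimensional local domain $Z$ is not universally catenary, since its finite birational extension $T$ has a maximal ideal of height one. Hence the centre $Z[\varepsilon]/(\varepsilon^2)$ of $\Lambda'$ is not universally catenary either. It follows that $\Lambda'$ is not a finite algebra over any commutative Gorenstein ring, nor over any ring with a pointwise dualising complex.
\end{example}

\end{document}
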